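# Pure State Selection and Loss of Predictability after a Deep Quench

Claude

*Autonomous unpublished manuscript*

## Abstract

We study short-range Ising systems on $\mathbf Z^d$ quenched from infinite to positive temperature. Newman and Stein showed that a spin glass with broken spin flip symmetry cannot equilibrate unless it has uncountably many pure states with zero overlaps. They also asked whether the late-time state can be predicted from the initial configuration. We prove two main results. (1) Their exception can be removed. A limiting pure state can depend on neither the initial configuration nor the thermal noise, so it cannot break spin flip symmetry. (2) If the symmetry group of a homogeneous model satisfies an algebraic condition, then the dynamical order parameter $q_D$ vanishes at every positive temperature. The condition holds for the three-dimensional plaquette and fractal Ising models, which at low temperature do have uncountably many pure states with zero overlaps. We also show that two spin glasses with the same initial configuration and slightly different couplings have vanishing overlap at large times.

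**KEY WORDS:** spin glass; deep quench; local non-equilibration; nature vs. nurture; plaquette model; subsystem symmetry; noise sensitivity.

## 1. Introduction

A system quenched into a phase with several pure states orders differently in different places. Two questions arise for an observer who watches a fixed region. Does the region eventually stay in one pure state? If it does not, can its state at a late time be predicted from the initial configuration?

Newman and Stein [1, 2] proved two theorems on the first question. One says that if the noise-averaged dynamical measure converges to a pure state, then that state does not depend on the initial configuration. The other says that a spin glass whose pure states all have nonzero Edwards–Anderson (EA) order parameter does not equilibrate, provided that the pure states are *countable*. This leaves room for a system with uncountably many pure states to settle into one of them, chosen at random by the thermal noise. Theorem 1 below rules this out.

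The second question is their "nature vs. nurture" problem, which [1] leaves open for particular systems. It is measured by the large-time overlap $q_D$ of twins that share an initial configuration but evolve with independent noise. The rigorous results reviewed in [3] concern zero temperature; see also [4]. Simulations indicate that the twin overlap decays in the two-dimensional ferromagnet [5] and in the three-dimensional plaquette model [6, 7], a standard lattice model of glassy behavior. We know of no earlier proof that determines $q_D$ for a homogeneous short-range model in a positive-temperature phase with broken symmetry.

Our principal result, Theorem 2, proves $q_D=0$ for a class of multi-spin models that includes the plaquette model. It needs no information about growth laws or barriers. For the fractal Ising model of [8] we also identify the limit in probability of the dynamical measure. At low temperature it is a mixture of uncountably many pure states.

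The proofs rest on the fact that a Gibbs state in a box is fixed by its boundary, and so carries only a surface order amount of information. This is a familiar idea in the ergodic theory of Markov fields [9]. We combine it with Holley's free energy method [10] and with the Fourier approach to noise sensitivity [11]. The new step shows that the symmetries turn any predictability into a volume order amount of information.

## 2. States, dynamics, and symmetries

For finite $A\subset\mathbf Z^d$ write $\sigma_A=\prod_{x\in A}\sigma_x$. Fix nonempty finite sets $B_1,\dots,B_n$ and consider

$$\mathcal H_{\mathcal J}=-\sum_{x\in\mathbf Z^d}\sum_{j=1}^n J_{j,x}\,\sigma_{B_j+x}. \tag{1}$$

The vectors $(J_{1,x},\dots,J_{n,x})$ are i.i.d. with finite mean. The finite mean is not needed in Section 3. The model is *homogeneous* if the couplings are nonrandom. In the EA model, $B_j=\{0,e_j\}$ for $j\le d$, and all couplings are i.i.d. and symmetric about zero. Distances are in the sup norm, and $\ell$ is the largest diameter of a $B_j$. The temperature $T=1/\beta$ is always positive.

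The initial spins $\sigma^0_x$ are independent fair signs. They evolve by heat bath dynamics. Each site has a rate one Poisson clock with independent uniform marks, together denoted $\omega_x$. At a ring, $\sigma_x$ becomes $+1$ if the mark is less than the conditional Boltzmann probability of $+1$, and $-1$ otherwise. We write $\sigma^t$ for the configuration at time $t$ and $\mathbf E$ for the average over all randomness.

### 2.1 Gibbs states

For finite $\Delta$, let $\gamma_\Delta\phi$ be the Boltzmann average of $\phi$ over the spins in $\Delta$, with the other spins held fixed. A Gibbs state is a probability measure $\rho$ with $\rho(\gamma_\Delta\phi)=\rho(\phi)$ for all $\Delta$ and all local $\phi$. A pure state is an extremal Gibbs state.

Fix a nonempty finite set $A$. Given a cube $\Lambda$ with $N$ sites, put $\Delta=\Lambda+A$, and let $\partial\Delta$ be the set of sites outside $\Delta$ within distance $\ell$ of it. Each boundary condition $b\in\{\pm1\}^{\partial\Delta}$ gives a vector

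$$m(b)=\big(\gamma_\Delta\sigma_{A+x}(b)\big)_{x\in\Lambda}\in[-1,1]^\Lambda .$$

Let $\mathcal C_\Lambda$ be the convex hull of these vectors. It depends only on $\mathcal J$, and it contains $(\rho(\sigma_{A+x}))_{x\in\Lambda}$ for every Gibbs state $\rho$. Put

$$\epsilon_\Lambda=\big(2\log 2\cdot|\partial\Delta|/N\big)^{1/2},$$

which tends to zero as $\Lambda$ grows.

**Lemma 1.** *Let $\mathcal G$ be a $\sigma$-field for which $\mathcal J$ is measurable. Suppose a random vector $\psi\in\mathbf R^\Lambda$ satisfies $\mathbf E[e^{\langle v,\psi\rangle}\mid\mathcal G]\le e^{R^2|v|^2/2}$ for all $v$. Then*

$$\mathbf E\max_{m\in\mathcal C_\Lambda}\langle m,\psi\rangle\le RN\epsilon_\Lambda .$$

*Proof.* The maximum is attained at some $m(b)$, and $|m(b)|^2\le N$. By Jensen's inequality, for $\lambda>0$ the left side is at most

$$\lambda^{-1}\log\mathbf E\sum_b e^{\lambda\langle m(b),\psi\rangle}\le\lambda^{-1}|\partial\Delta|\log2+\lambda R^2N/2 .$$

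Optimize over $\lambda$. ∎

### 2.2 Dynamical measures

Following [1], let $\nu_t$ be the law of $\sigma^t$ given $\mathcal J$ and $\sigma^0$. Let $\nu_{t,\tau}$ be its law given also the noise up to time $t-\tau$. Define

$$g_x=\nu_t(\sigma_{A+x}),\qquad \delta_t(\Lambda)^2=N^{-1}\,\mathbf E\,\mathrm{dist}\big((g_x)_{x\in\Lambda},\mathcal C_\Lambda\big)^2 ,$$

with Euclidean distance. The next lemma is a version of Holley's theorem [10] conditioned on $\sigma^0$.

**Lemma 2.** *For every local function $\phi$ of the spins and every finite $\Delta$, we have $\nu_t(\phi-\gamma_\Delta\phi)\to0$ in $L^2$ as $t\to\infty$. In particular, $\delta_t(\Lambda)\to0$ for every fixed $\Lambda$.*

*Proof.* The generator is $\sum_x(\gamma_x-1)$. Work first on a large torus $\mathbb T$ with Boltzmann distribution $\pi$. The relative entropy $h(t)=H(\nu_t|\pi)$ is nonnegative, and $h(0)\le|\mathbb T|\log2+2\beta\sum|J_{j,x}|$. The ratio $\nu_t\gamma_x/\pi$ does not depend on $\sigma_x$. Hence, for $t>0$, Pinsker's inequality gives

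$$-h'(t)=\sum_x\big[H(\nu_t|\nu_t\gamma_x)+H(\nu_t\gamma_x|\nu_t)\big]\ge\sum_x\|\nu_t-\nu_t\gamma_x\|_1^2 .$$

Integrate, average over $\mathcal J$ and $\sigma^0$, and use translation invariance. If $|f|\le1$ and $f$ depends on finitely many spins and couplings, we obtain

$$\int_0^\infty\mathbf E\,\big[\nu_t(f-\gamma_xf)\big]^2\,dt\le C,$$

with $C$ independent of the torus.

At fixed $t$ the integrand converges to its value on $\mathbf Z^d$, since a spin at time $t$ almost surely depends on the data at only finitely many sites. By Fatou's lemma the bound holds on $\mathbf Z^d$. The integrand is Lipschitz in $t$, because the generator maps bounded local functions to bounded functions. It therefore tends to zero.

Now let $x_1,x_2,\dots$ run cyclically through $\Delta$, and put $\phi_0=\phi$ and $\phi_j=\gamma_{x_j}\phi_{j-1}$. Telescoping gives $\nu_t(\phi-\phi_j)\to0$ in $L^2$ for each $j$. For each $\mathcal J$, the convergence theorem for finite Markov chains gives $\phi_j\to\gamma_\Delta\phi$ uniformly in the spins. Dominated convergence proves the first claim. The second follows because $(\nu_t(\gamma_{\Lambda+A}\sigma_{A+x}))_{x\in\Lambda}$ lies in $\mathcal C_\Lambda$. ∎

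### 2.3 Symmetries and charges

The spin flip symmetries of (1) form the compact group

$$X=\{c\in\{\pm1\}^{\mathbf Z^d}:\ c_{B_j+x}=1\text{ for all }j,x\}.$$

It acts by sitewise multiplication. This action commutes with the generator and preserves the law of $\sigma^0$.

The *charge* $[U]$ of a finite set $U$ is the character $c\mapsto c_U$ of $X$. Charges multiply according to $[U][U']=[U\triangle U']$, and translations act on them by $[U]\mapsto[U+x]$. We call a charge *periodic* if some nonzero translation fixes it. The trivial charge is periodic.

## 3. The dynamics cannot select a pure state

Fix a deterministic function $\tau(t)\in[0,t]$. As in [1], the system *equilibrates locally* if $\nu_{t,\tau(t)}$ converges weakly to a pure state. This event is translation invariant, so it has probability zero or one. Local non-equilibration (LNE) means that it has probability zero for every choice of $\tau$.

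**Theorem 1.** *Let $\alpha=\alpha(\mathcal J,\sigma^0,\omega)$ be measurable, translation covariant, and almost surely a Gibbs state for $\mathcal J$. Then $\alpha$ is almost surely a function of $\mathcal J$ alone.*

*Proof.* Fix $A$ and an integer $r$. Let $\mathcal F_x$ be generated by $\mathcal J$ and the pairs $(\sigma^0_y,\omega_y)$ with $|y-x|\le r$. Put

$$\psi_x=\mathbf E[\alpha(\sigma_{A+x})\mid\mathcal F_x]-\mathbf E[\alpha(\sigma_{A+x})\mid\mathcal J].$$

Given $\mathcal J$, each $\psi_x$ is centered and lies in an interval of length two. The $\psi_x$ with $x$ in one residue class modulo $2r+1$ are conditionally independent. Hoeffding's lemma within the classes and Hölder's inequality across them verify the hypothesis of Lemma 1, with $R^2=(2r+1)^d$. Thus

$$N\,\mathbf E\psi_0^2=\mathbf E\sum_{x\in\Lambda}\alpha(\sigma_{A+x})\psi_x\le RN\epsilon_\Lambda .$$

Letting $\Lambda$ grow gives $\psi_0=0$. Letting $r\to\infty$, martingale convergence gives $\alpha(\sigma_A)=\mathbf E[\alpha(\sigma_A)\mid\mathcal J]$. These countably many expectations determine $\alpha$. ∎

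**Corollary.** *If the system equilibrates locally, the limiting pure state depends only on $\mathcal J$ and is invariant under $X$. In particular, LNE occurs in the EA model whenever all pure states have nonzero EA order parameter, whatever their number and overlaps.*

*Proof.* Theorem 1 applies to the limit $\alpha$. Averaging over $(\sigma^0,\omega)$ then shows that $\alpha$ is the limit of the laws of $\sigma^t$ given $\mathcal J$. These laws are invariant under $X$. In the EA model this forces $\alpha(\sigma_x)=0$ for every $x$. ∎

The corollary contains Theorems 1 and 2 of [1] and removes the countability hypothesis from the latter. Theorem 1 used only that the noise consists of i.i.d. variables attached to sites. It therefore applies equally to other update rules and to cooling schedules.

## 4. Effect of symmetry on predictability

The twin overlap is $q^t=\mathbf E[\nu_t(\sigma_0)^2]$, and $q_D=\lim_{t\to\infty}q^t$ when the limit exists [4]. The argument of Section 3 does not control it. That argument concerns the influence of a fixed region, whereas the state at time $t$ might be predicted by, for example, a majority vote of initial spins in a growing region. The next theorem excludes every such predictor under a condition on the charges.

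**Theorem 2.** *Suppose the model is homogeneous and $[A]$ is not a product of periodic charges. Then, at every $T>0$,*

$$\lim_{t\to\infty}\mathbf E\big[\nu_t(\sigma_A)^2\big]=0 .$$

*In particular, $q_D=0$ if the hypothesis holds for $A=\{0\}$.*

To prove this, expand in the initial spins:

$$g_x=\sum_U\hat g_x(U)\,\sigma^0_U,\qquad W_k=\sum_{|U|=k}\hat g_0(U)^2 .$$

Then $\mathbf Eg_0^2=\sum_kW_k\le1$. Since $g_x(c\sigma^0)=c_{A+x}\,g_x(\sigma^0)$ for $c\in X$, we have the selection rule

$$\hat g_x(U)=0\quad\text{unless}\quad[U]=[A+x]. \tag{2}$$

In particular $W_0=0$.

Khot and Naor [12] used such a rule to force Fourier weight onto large sets. That is not possible here. In the plaquette model, for instance, the origin has the same charge as the other three corners of any coordinate rectangle with a corner at the origin. The main work is to show that all these small sets together carry vanishing weight.

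### 4.1 Large sets carry little weight

**Lemma 3.** *There is $\kappa=\kappa(d,\ell)>0$ such that $\sum_{|U|>k}\hat g_0(U)^2\le e^{-\kappa k}$ for all $k$, all $t\ge1$, and all couplings.*

*Proof.* Call $y$ *erased* if its clock rings during $[0,1]$ and no other clock within distance $\ell$ does. In that case $\sigma^t$ does not depend on $\sigma^0_y$. Erasure has a fixed positive probability, and erasures of sites more than $2\ell$ apart are independent. Any $U$ contains at least $|U|/(4\ell+1)^d$ sites that are pairwise this far apart. So the probability that no site of $U$ is erased is at most $e^{-\kappa|U|}$.

For fixed $\omega$, write $f_\omega(\sigma^0)=\sigma_A^t$. Its coefficient $\hat f_\omega(U)$ vanishes if a site of $U$ is erased, and $\hat g_0(U)=\mathbf E_\omega\hat f_\omega(U)$. Cauchy–Schwarz gives

$$\hat g_0(U)^2\le e^{-\kappa|U|}\,\mathbf E_\omega\big[\hat f_\omega(U)^2\big].$$

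Sum over $|U|>k$ and use Parseval's identity. ∎

### 4.2 Choosing a site from a small set

Fix $t$ and $k\ge1$, and let $I=\{0,\dots,k\}$. For $u\in(\mathbf Z^d)^I$ put

$$a(u)=\hat g_{u_0}(\{u_1,\dots,u_k\})$$

if $u_1<\dots<u_k$ lexicographically, and $a(u)=0$ otherwise. Let $p=a^2$. By homogeneity, $p$ is unchanged when all coordinates are translated together.

For nonempty $S\subset I$, let $p_S(u_S)$ be the sum of $p$ over the coordinates outside $S$. For a translation invariant function $f\ge0$ define

$$P[f]=\sum_{u:\ u_i=0,\ p(u)>0}p(u)f(u).$$

This is a sum over translation classes, so it does not depend on $i\in I$. It defines a measure $P$ of total mass $W_k\le1$. Finally, for nonempty $S\subset\{1,\dots,k\}$, put

$$r_S=\frac{p_S\,p_{I\setminus S}}{p}\quad\text{on }\{p>0\}.$$

The next lemma finds, for most tuples, an index $i$ such that all $r_S$ with $S\ni i$ are bounded. Its proof adapts the uncrossing technique for submodular functions.

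**Lemma 4.** *Assume the hypothesis of Theorem 2. For $K\ge1$ and $1\le i\le k$, let $G_i$ be the set of $u$ with $p(u)>0$ and $r_S(u)\le K^k$ for all $S\subset\{1,\dots,k\}$ containing $i$. Then*

$$W_k\le\frac{5^{k+1}}K+\sum_{i=1}^kP[G_i].$$

*Proof.* We first establish two bounds. If $S,S'\subset I$ intersect, then

$$P\left[\frac{p_S\,p_{S'}}{p_{S\cap S'}\,p_{S\cup S'}}\right]\le1. \tag{3}$$

To see this, fix $u_i=0$ for some $i\in S\cap S'$. Summing over the coordinates outside $S\cup S'$ cancels $p_{S\cup S'}$. Summing over those in $S\setminus S'$ and $S'\setminus S$ then leaves at most $p_{S\cap S'}$, whose sum is $W_k$.

Next, write $[u_S]$ for the charge of $\{u_j:j\in S\}$. For nonempty $S\subset\{1,\dots,k\}$,

$$P\big[r_S\,\mathbf 1\{[u_S]\text{ is not periodic}\}\big]\le1. \tag{4}$$

Indeed, fix $u_0=0$. The left side is the sum of $p_S\,p_{I\setminus S}$ over tuples with $p>0$ and $[u_S]$ not periodic. For such tuples, (2) shows that $u_{I\setminus S}$ determines $[u_S]$. At most one translate of a given $u_S$ has a prescribed non-periodic charge. Hence, for fixed $u_{I\setminus S}$, the sum of $p_S$ is at most $W_k$. The remaining sum of $p_{I\setminus S}$ is also at most $W_k$.

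There are at most $4^{k+1}+2^k\le5^{k+1}$ integrands in (3) and (4). By Markov's inequality, all of them are at most $K$ outside a set of $P$-measure at most $5^{k+1}/K$. Fix a tuple $u$ outside this set with $p(u)>0$. We show that it belongs to some $G_i$.

Call $S\subset\{1,\dots,k\}$ *heavy* if it is nonempty and $r_S(u)>K^{|S|}$. If $S$ is heavy then $r_S>K$, so $[u_S]$ is periodic.

Suppose two heavy sets $S,S'$ intersect and neither contains the other. Multiply the bounds on the ratios in (3) for the pairs $(S,I\setminus S')$ and $(S',I\setminus S)$. This gives

$$r_{S\setminus S'}\,r_{S'\setminus S}\ge K^{-2}r_S\,r_{S'}>K^{|S|+|S'|-2}\ge K^{|S\setminus S'|+|S'\setminus S|}.$$

So at least one of $S\setminus S'$ and $S'\setminus S$ is heavy.

Suppose now that heavy sets cover $\{1,\dots,k\}$, and choose a cover of least total size. No member contains another. No two members intersect either, since one of them could then be replaced by a heavy difference, giving a smaller cover. The cover is therefore a partition. By (2), $[A+u_0]$ is a product of periodic charges. Translating, so is $[A]$, contrary to hypothesis.

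Hence some index $i$ lies in no heavy set, and $u\in G_i$. ∎

### 4.3 The boundary cannot carry the remaining weight

**Lemma 5.** *For each $i$, each cube $\Lambda$, and each $R>0$,*

$$2^{-k}P[G_i]\le\delta_t(\Lambda)+R\,\epsilon_\Lambda+\frac{(4k)^kK^{k/2}}R .$$

*Proof.* It suffices to prove the bound with $G_i$ replaced by a finite union $G\subset G_i$ of translation classes. Put $a'=a\mathbf 1_G$.

*Step 1: a test vector.* Let $Z$ contain each site independently with probability $1/2$, independently of everything else. Split the initial spins as

$$\eta_y=\sigma^0_y\mathbf 1\{y\in Z\},\qquad\zeta_y=\sigma_y^0\mathbf 1\{y\notin Z\}.$$

For $x\in\Lambda$ define

$$D_{xy}=\sum_{u:\ u_0=x,\ u_i=y}a'(u)\prod_{j\ne0,i}\eta_{u_j},\qquad\psi=D\zeta .$$

The matrix $D$ has finitely many nonzero columns. By orthogonality of the monomials $\sigma^0_U$,

$$\mathbf E[\psi_xg_x]=\mathbf E[\psi_x^2]=2^{-k}P[G]\le1. \tag{5}$$

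*Step 2: operator norms.* Let $i\in S\subset\{1,\dots,k\}$. Regard $|a'|$ as a matrix $Q_S$ with rows indexed by $u_{I\setminus S}$, where $u_0\in\Lambda$, and columns indexed by $u_S$. The definition of $G_i$ gives

$$|a'|\le K^{k/2}\,\frac{p}{\sqrt{p_S\,p_{I\setminus S}}} .$$

For functions $f$ of $u_{I\setminus S}$ and $f'$ of $u_S$, Cauchy–Schwarz gives, with sums over $\{p>0\}$,

$$\sum\frac{p\,|ff'|}{\sqrt{p_S\,p_{I\setminus S}}}\le\Big(\sum\frac{p\,f^2}{p_{I\setminus S}}\Big)^{1/2}\Big(\sum\frac{p\,f'^2}{p_S}\Big)^{1/2}\le\|f\|_2\|f'\|_2 .$$

The operator and Hilbert–Schmidt norms therefore satisfy

$$\|Q_S\|_{\rm op}\le K^{k/2},\qquad\|Q_S\|_{\rm HS}\le\sqrt N. \tag{6}$$

*Step 3: a fourth moment.* We claim that

$$\mathbf E\,\mathrm{tr}\,(DD^{\mathsf T})^2\le(4k)^{2k}K^kN. \tag{7}$$

Estimates of this kind go back to Haagerup and Pisier [13]; the case we need has a direct proof.

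Expand $\sum D_{xy}D_{x'y}D_{x'y'}D_{xy'}$ as a sum over four tuples $u^1,\dots,u^4$, one for each factor in order. Each term contains $4(k-1)$ factors $\eta$, whose positions we call slots. The mean of their product lies in $[0,1]$. It vanishes unless the slots can be paired so that paired slots hold the same site. No pair lies within one tuple, because $u_1,\dots,u_k$ are distinct. There are at most $(4k)^{2k}$ pairings.

Fix a pairing, and sum $|a'(u^1)\cdots a'(u^4)|$ over the quadruples compatible with it. Let $S_1$ consist of $i$ and the slots of $u^1$ paired with slots of $u^2$. Define $S_2$ symmetrically. First sum over the sites at these positions. The result is an entry of $F=Q_{S_1}Q_{S_2}^{\mathsf T}$, where the columns of the two matrices are identified through the pairing. By (6), $\|F\|_{\rm HS}\le K^{k/2}\sqrt N$. In the same way, $u^3$ and $u^4$ produce a matrix $F'$ obeying the same bound.

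The remaining summation variables are $x$, $x'$, and one site for each pair joining $\{u^1,u^2\}$ to $\{u^3,u^4\}$. Each occurs exactly once among the indices of $F$ and exactly once among those of $F'$. By Cauchy–Schwarz the sum is at most $\|F\|_{\rm HS}\|F'\|_{\rm HS}\le K^kN$. This proves (7).

*Step 4: conclusion.* Write $D=D'+D''$, where $D'$ retains the singular values that are at most $R$. Then

$$\|D'\|_{\rm op}\le R,\qquad\|D''\|_{\rm HS}^2\le R^{-2}\,\mathrm{tr}(DD^{\mathsf T})^2 .$$

Given $(Z,\eta)$, these matrices are fixed and the $\zeta_y$ are independent, symmetric, and bounded by one. So Lemma 1 applies to $D'\zeta$, and $\mathbf E|D''\zeta|^2\le\mathbf E\|D''\|_{\rm HS}^2$.

Let $\tilde g$ be the point of $\mathcal C_\Lambda$ nearest to $g=(g_x)_{x\in\Lambda}$. Using (5), Lemma 1, (7), and $|\tilde g|\le\sqrt N$, we get

$$\begin{aligned}2^{-k}NP[G]&=\mathbf E\langle g-\tilde g,\psi\rangle+\mathbf E\langle\tilde g,D'\zeta\rangle+\mathbf E\langle\tilde g,D''\zeta\rangle\\&\le N\delta_t(\Lambda)+NR\,\epsilon_\Lambda+N(4k)^kK^{k/2}/R .\end{aligned}$$

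Divide by $N$. ∎

*Proof of Theorem 2.* Lemmas 2, 4 and 5 give

$$\limsup_{t\to\infty}W_k\le\frac{5^{k+1}}K+k2^k\Big(R\,\epsilon_\Lambda+\frac{(4k)^kK^{k/2}}R\Big).$$

Let $\Lambda$ grow, then let $R\to\infty$, and then $K\to\infty$. Thus $W_k\to0$ for each fixed $k$. Lemma 3 controls the large $k$ uniformly in $t\ge1$, so $\sum_kW_k\to0$. ∎

## 5. Two models with uncountably many pure states

We apply the theorems to two ferromagnets on $\mathbf Z^3$ with all couplings equal to one.

- In the *plaquette model* [6], the $B_j$ are the vertex sets of the three unit coordinate squares.
- In the *fractal Ising model* [8], they are $\{0,e_1,e_2,e_3\}$ and $\{0,e_1+e_2,e_2+e_3,e_3+e_1\}$.

Identify a finite set $U$ with the Laurent polynomial $\sum_{x\in U}s_1^{x_1}s_2^{x_2}s_3^{x_3}$ over $\mathbf F_2$. Let $\mathcal R$ be the ring of these polynomials and $\mathcal I$ the ideal generated by the $B_j$. Elements of $X$ correspond to the linear functionals on $\mathcal R$ that vanish on $\mathcal I$. The group of charges is therefore $\mathcal R/\mathcal I$, and translations act by multiplication by monomials.

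We use the following equilibrium facts about homogeneous ferromagnets of the form (1); see [14] for a review.

- **Griffiths inequalities.** With plus boundary conditions, $\gamma_\Delta\sigma_A$ decreases to $\rho^+(\sigma_A)$ as $\Delta$ grows, where $\rho^+$ is a translation invariant pure state. No other boundary condition gives a larger value. Also $\rho^+(\sigma_{B_j})>0$.
- **Lebowitz's inequality [15].** For every Gibbs state $\rho$ and finite $A,B$,
$$|\rho^+(\sigma_B)\rho(\sigma_A\sigma_B)-\rho(\sigma_B)\rho^+(\sigma_A\sigma_B)|\le\rho^+(\sigma_A)-\rho(\sigma_A).$$
- **The Holsztynski–Slawny theorem [16].** If the greatest common divisor of the $B_j$ in $\mathcal R$ is one, there is $T_0>0$ such that $m_*=\rho^+(\sigma_0)>0$ for $T<T_0$.

Let $\bar\rho=\int_Xc\rho^+\,dc$ be the average over Haar measure. Call $T$ *regular* if the free energy is differentiable there. By convexity, all but countably many temperatures are regular.

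**Theorem 3.** *For the plaquette and fractal Ising models:*

*(a) At every $T>0$, $q_D=0$.*

*(b) For $T<T_0$, the states $c\rho^+$ are uncountably many distinct pure states with nonzero EA order parameter, and almost every pair of them has zero overlap. If $T<T_0$ is regular, LNE occurs.*

*(c) In the fractal model at every regular $T$, $\nu_t(\phi)\to\bar\rho(\phi)$ in probability for every local $\phi$.*

*Proof.* (a) In the plaquette model, $X$ contains the global flip and the flip of any plane $\{x_j=n\}$. So $[U]$ determines, for each $j$, the finite set of $n$ for which $U$ has an odd number of sites in that plane. If $|U|$ is odd, all three sets are nonempty, and no nonzero translation fixes $[U]$. Every product of periodic charges therefore equals $+1$ at the global flip. Theorem 2 applies to every $A$ of odd size.

In the fractal model, $\mathcal I$ is generated by $1+s_1+s_2+s_3$ and $1+s_1s_2+s_2s_3+s_3s_1$. Eliminate $s_3$ using the first generator, and put $v=1+s_1$ and $w=1+s_2$. The second generator becomes $v^2+vw+w^2$.

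Let $\theta\in\mathbf F_4$ satisfy $\theta^2+\theta+1=0$. The ring $\mathbf F_2[v,w]/(v^2+vw+w^2)$ has basis $1,w$ over $\mathbf F_2[v]$, so the substitution $w=\theta v$ is injective on it. After localization, this embeds $\mathcal R/\mathcal I$ in the field $\mathbf F_4(v)$, with

$$s_1\mapsto1+v,\qquad s_2\mapsto1+\theta v,\qquad s_3\mapsto1+\theta^2v .$$

These polynomials have distinct roots, so no nontrivial monomial maps to one. In a field, multiplication by an element other than one fixes only zero. Hence only the trivial charge is periodic, and Theorem 2 applies to every $A\notin\mathcal I$.

(b) The plaquette polynomials $(1+s_i)(1+s_j)$, $i<j$, have no common factor. In the fractal model the first generator is irreducible and, by the calculation above, does not divide the second. So in both cases $m_*>0$ for $T<T_0$.

The state $c\rho^+$ has magnetization $m_*c_x$ at $x$. These states are thus distinct and have EA order parameter $m_*^2$. By the proof of (a), the charges $[\{x\}]$ are distinct, so the $c_x$ are orthonormal under Haar measure. In particular $X$ is an infinite compact group, hence uncountable. By orthonormality and the ergodic theorem, the overlap $m_*^2\lim N^{-1}\sum_{x\in\Lambda}c_xc'_x$ is zero for almost every pair $c,c'$.

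At any regular $T$, all translation invariant Gibbs states $\rho$ have the same energy per site. Since $\rho(\sigma_{B_j})\le\rho^+(\sigma_{B_j})$, equality holds for every $j$. Lebowitz's inequality extends the equality, by induction, to all products of interaction terms:

$$\rho(\sigma_A)=\rho^+(\sigma_A)\quad\text{for all }A\in\mathcal I. \tag{8}$$

So $\bar\rho$ is the only Gibbs state invariant under both translations and $X$. By the corollary of Section 3, local equilibration could lead only to $\bar\rho$. For $T<T_0$ this state is not pure, so LNE occurs.

(c) If $A\notin\mathcal I$, then $\nu_t(\sigma_A)\to0=\bar\rho(\sigma_A)$ in $L^2$ by the proof of (a).

Let $A\in\mathcal I$. By Lemma 2, every limit point of $\mathbf E\nu_t$ is a translation invariant Gibbs state. So (8) gives $\mathbf E\nu_t(\sigma_A)\to\rho^+(\sigma_A)$. Lemma 2 and the Griffiths inequalities also show that the positive part of $\nu_t(\sigma_A)-\rho^+(\sigma_A)$ tends to zero in $L^1$. Together these give convergence in $L^1$ to $\rho^+(\sigma_A)=\bar\rho(\sigma_A)$. ∎

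At regular low temperatures, then, a single run of the fractal model never settles, while the average over runs from a typical initial configuration approaches a fixed mixture. This is the scenario called *weak LNE* in [1], with convergence understood in probability.

## 6. Nature vs. nurture in the spin glass

In the EA model every charge is periodic, so Theorem 2 does not apply. Gauge symmetry gives a substitute if the twins have slightly different couplings. Obtain $\mathcal J'$ from $\mathcal J$ by resampling each coupling independently with probability $\varepsilon$. Let $\nu'_t$ be the dynamical measure for $\mathcal J'$ with the same $\sigma^0$.

**Theorem 4.** *In the EA model, for every $d$, every $T>0$ and every $\varepsilon\in(0,1]$,*

$$\lim_{t\to\infty}\mathbf E\big[\nu_t(\sigma_0)\,\nu'_t(\sigma_0)\big]=0 .$$

The use of gauge symmetry below follows Chatterjee's proof of static disorder chaos [17]; see also [18].

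*Proof.* Take $A=\{0\}$. Write the Hoeffding decomposition in the couplings as $\hat g_0(U)=\sum_\Gamma\hat g_\Gamma(U)$, where $\Gamma$ runs over finite edge sets. The overlap in the theorem equals

$$\sum_{U,\Gamma}(1-\varepsilon)^{|\Gamma|}\,\mathbf E\big[\hat g_\Gamma(U)^2\big].$$

Fix $\Gamma$, and let $V$ be the vertex set of the component of the origin in $(\mathbf Z^d,\Gamma)$. Reverse the initial spins in $V$ and the couplings on edges leaving $V$. This changes the sign of $g_0$. It preserves the law of each coordinate, so it changes the sign of each term $\hat g_\Gamma(U)\sigma_U^0$. But no edge of $\Gamma$ leaves $V$. Hence $\hat g_\Gamma(U)=0$ unless $|U\cap V|$ is odd, in which case $U$ has a site within distance $|\Gamma|$ of the origin.

By Lemma 3, for all $r$ and $k$ the overlap is therefore at most

$$(1-\varepsilon)^r+e^{-\kappa k}+\sum_{|y|\le r}w_y,\qquad w_y=\sum_{U\ni y,\ |U|\le k}\mathbf E\big[\hat g_0(U)^2\big].$$

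It remains to show that $w_y\to0$ for fixed $y$ and $k$. With $Z,\eta,\zeta$ as in Lemma 5, put

$$\psi_x=\zeta_{x+y}\,\mathbf E[\zeta_{x+y}\,g_x\mid\mathcal J,Z,\eta].$$

Then $|\psi_x|\le1$, Lemma 1 applies with $R=1$, and

$$\mathbf E[\psi_xg_x]=\sum_{U\ni y}2^{-|U|}\,\mathbf E\big[\hat g_0(U)^2\big]\ge2^{-k}w_y .$$

Summing over $x\in\Lambda$ and comparing $g$ with its nearest point in $\mathcal C_\Lambda$ gives $2^{-k}w_y\le\delta_t(\Lambda)+\epsilon_\Lambda$. Let $t\to\infty$, and then let $\Lambda$ grow. ∎

## 7. Summary

After a deep quench to positive temperature, a short-range system cannot settle into a pure state chosen by its initial configuration or its thermal history. In the EA model, broken spin flip symmetry in all pure states therefore implies local non-equilibration, with no assumption on the number of those states.

For homogeneous models, we gave a condition on the symmetry group under which the initial configuration also loses its predictive power. It yields $q_D=0$ at all positive temperatures for the plaquette and fractal Ising models. In the EA model, any predictability that survives is destroyed by resampling an arbitrarily small fraction of the couplings.

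Several questions remain open. We have not determined $q_D$ for the nearest-neighbor ferromagnet, or for the EA model with identical couplings. The convergence in Theorem 3(c) is in probability, so it does not exclude rare late excursions of $\nu_t$ for a fixed $\sigma^0$. Finally, our twins separate at time zero, while the simulations of [6, 7] suggest the same conclusion in the plaquette model for twins separated after any fixed waiting time.
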